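\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathbf i}
\newcommand{\sect}[1]{\langle #1\rangle}

\title{Resolvent Comparison for Heterogeneous Second-Moment Profiles:\\
A Short Proof by Expected Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G^z$ be the resolvent of $\frac1nXX^\top$, where the columns of $X$ are
independent and square integrable but otherwise arbitrary. Louart bounded the
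$L^q$ distance from $\tr(AG^z)$ to its deterministic equivalent in terms of
moments of quadratic forms, with one theorem for $|A|_{\op}$ and one for
$|A|_{\hs}$. We give a short, self-contained proof of both theorems at full
strength. Expected Schur pivots and one leave-one-out identity serve both norms
and all moment orders. The first operator-norm bound comes out slightly sharper.
\end{abstract}

\section*{Introduction}

Let $x_1,\dots,x_n$ be independent, square-integrable random vectors in
$\mathbb R^p$, let $X$ be the matrix with these columns, and put
\[
 \Sigma_i:=\E[x_ix_i^\top],\qquad
 G^z:=\Bigl(\frac1nXX^\top-zI_p\Bigr)^{-1},\qquad z\in\mathbb C\setminus[0,\infty).
\]
A deterministic equivalent is a matrix $\tilde G^z$, computed from the
$\Sigma_i$ alone, for which $\tr(A(G^z-\tilde G^z))$ is small whenever $A$ is
deterministic.

The subject starts with Marchenko and Pastur \cite{MP}. Bai and Zhou \cite{BZ}
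and Yaskov \cite{Yas} showed that the coordinates of a column may be dependent
as long as its quadratic forms concentrate. Louart \cite{Lou} made this
quantitative for matrices $\Sigma_i$ that may be distinct, unbounded and
noncommuting. The main results of that paper, Theorems~1.4 and~1.6, are the ones
we reprove.

We keep the outline of \cite{Lou}: a fluctuation bound, a comparison with an
approximate fixed point, and stability. Most of the work there is in the middle
step, and three changes remove the bulk of it.

First, columns are replaced as a group only when their common second moment is
large. There are few such groups, so the fluctuation of their pivots can be
paired with a trivial trace bound. All other columns are replaced one at a time.
Plain expectations of the pivots then suffice, and the conditional pivots of
\cite{Lou}, with their separate error analysis, are not needed.

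Second, first moments of quadratic forms already control the $\ell^2$ norm of
all eigenvalues of $\Sigma_i$ but the largest (Lemma~\ref{lem:spread}). The most
delicate error term is then a sum of singular values. This avoids the auxiliary
model with projected columns used in \cite{Lou}, and it treats first and second
moments together.

Third, the same pivots and the same identity (Lemma~\ref{lem:identity}) give the
Hilbert--Schmidt theorem, which in \cite{Lou} has its own pivot and its own
expansion.

Section~\ref{sec:main} contains the statements and says what is taken from
earlier work. The fixed point is treated in Section~\ref{sec:det} and the random
resolvent in Section~\ref{sec:prob}. The appendix recalls three classical
inequalities and proves two facts about a single column. No result of
\cite{Lou} is assumed.

\section*{Notation}

We write $[n]=\{1,\dots,n\}$ and $\ii=\sqrt{-1}$. For a complex matrix $M$, the
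operator, Hilbert--Schmidt and nuclear norms are $|M|_{\op}$, $|M|_{\hs}$ and
$|M|_*$, the singular values are $s_1(M)\ge s_2(M)\ge\cdots$ (padded with
zeros), and $\Re M=(M+M^*)/2$. The Loewner order is $\preceq$, and a bar denotes
complex conjugation. We put $|\Sigma|_\nu^\infty=\max_i|\Sigma_i|_\nu$.
Covariance is bilinear: $\Cov(\xi,\xi')=\E[\xi\xi']-\E\xi\,\E\xi'$.

The parameter $z$ ranges over a fixed compact set
$K\subset\mathbb C\setminus[0,\infty)$. The relation $a\lesssim b$ means that
$a$ is at most a constant times $b$. The constant depends only on $K$, on the
moment order $q$ and, where \eqref{eq:size} is assumed, on the constant there.
We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Main results and examples}\label{sec:main}

\subsection{Deterministic results}

The following system appears in \cite{WCDS} and, in this generality, in
\cite[Theorem~1.1]{Lou}, where the unknowns are
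$\tilde\Gamma^z_i=-\delta_i/z$. Let $\cC:=\{a-bz:a,b\ge0\}$ and
\[
 G_D:=\Bigl(\frac1n\sum_{i=1}^nD_i\Sigma_i-zI_p\Bigr)^{-1},\qquad D\in\cC^n.
\]

\begin{theorem}[Fixed point]\label{thm:fixed}
Exactly one $\delta\in\cC^n$ satisfies
$\delta_i\bigl(1+\frac1n\tr(\Sigma_iG_\delta)\bigr)=1$ for all $i\in[n]$.
\end{theorem}

The deterministic equivalent is $\tilde G^z:=G_\delta$.

\subsection{Probabilistic results}

Apart from the $\Sigma_i$, the laws of the columns enter only through
\[
 M_\nu^{(q)}:=\max_{i\in[n]}\ \sup_{|Y|_\nu\le1}
 \bigl\|x_i^\top Yx_i-\tr(\Sigma_iY)\bigr\|_{L^q},
 \qquad \nu\in\{\op,\hs\},\quad q\ge1,
\]
where $Y$ is a deterministic complex matrix. Below, $A\in\mathbb C^{p\times p}$
is deterministic.

\subsubsection{Operator-norm route}

Let $\Sigma^{(1)},\dots,\Sigma^{(k)}$ be the distinct values of the $\Sigma_i$.
The \emph{class} $\{i:\Sigma_i=\Sigma^{(a)}\}$ has $\pi_an$ elements. Set
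\[
 \rho:=1+\frac{|\Sigma|_*^\infty}n,\qquad
 \tau:=\max_{a\in[k]}\frac{1+|\Sigma^{(a)}|_{\op}}{1+\pi_a|\Sigma^{(a)}|_{\op}}.
\]

\begin{theorem}[Operator-norm tests]\label{thm:op}
We have
\[
 \bigl\|\tr(A(G^z-\tilde G^z))\bigr\|_{L^q}\lesssim|A|_{\op}\,\rho^{3/2}\times
 \begin{cases}
 \tau M_{\op}^{(q)}+\dfrac{\tau^2}n,& q\ge1,\\[8pt]
 \dfrac{\tau M_{\op}^{(q)}}{\sqrt n}+\dfrac{\tau^2+(M_{\op}^{(2)})^2}n,& q\ge2.
 \end{cases}
\]
For $K\subset(-\infty,0)$, both bounds hold with $\rho$ instead of $\rho^{3/2}$.
\end{theorem}

In \cite[Theorem~1.4]{Lou} the first line reads $\tau(1+M_{\op}^{(q)})$. That
version follows, because $1\le\tau\le1/\min_a\pi_a\le n$.

\subsubsection{Hilbert--Schmidt-norm route}

Set
\[
 \sigma:=\inf\,\bigl(1+\dim\operatorname{span}\{T_1,\dots,T_n\}\bigr)
 \Bigl(1+\frac1n\sum_{i=1}^n|\Sigma_i-T_i|_{\op}\Bigr),
\]
the infimum being over commuting real symmetric matrices
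$T_1,\dots,T_n\succeq0$. The next statement is \cite[Theorem~1.6]{Lou}.

\begin{theorem}[Hilbert--Schmidt tests]\label{thm:hs}
If
\begin{equation}\label{eq:size}
 \sqrt p\,|\Sigma|_{\hs}^\infty=O(n),
\end{equation}
then
\[
 \bigl\|\tr(A(G^z-\tilde G^z))\bigr\|_{L^q}\lesssim|A|_{\hs}\times
 \begin{cases}
 \sigma\Bigl(M_{\hs}^{(q)}+\dfrac{|\Sigma|_{\hs}^\infty}n\Bigr),& q\ge1,\\[8pt]
 \dfrac{M_{\hs}^{(q)}}{\sqrt n}
 +\sigma\dfrac{|\Sigma|_{\hs}^\infty+(M_{\hs}^{(2)})^2\sqrt p}n,& q\ge2.
 \end{cases}
\]
\end{theorem}

\subsection{Comparisons and an example}

\subsubsection{Comparison with earlier proofs}

Several devices used below come from \cite{Lou} and are reproved in the form we
need. They are the sector calculus, the weighted Cauchy--Schwarz argument for
stability, the self-normalized fluctuation bound, the replacement of classes in
a normalized background, and the rank argument for $\sigma$.
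Lemma~\ref{lem:identity} is a pathwise form of the one-class expansion in
\cite{Lou}. Lemma~\ref{lem:spread} lowers the moment order in the
spectral-spread lemma of \cite{Lou} from two to one, keeping its pairing of
eigenvectors.

Besides the three changes listed in the introduction, we obtain the bias and the
fixed-point defect from a single telescoping sum, and uniqueness and both
complex stability estimates from a single inequality. The fixed point is solved
only at scalar $z$. We do not revisit the other results of \cite{Lou}, which
concern matrix parameters, Stieltjes representations and products of resolvents.

The martingale treatment of fluctuations is classical; see \cite{BS}. For a
common covariance, Cheng and Montanari \cite{CM} and Cheng \cite{Che} exchange
samples one at a time for multiples of the covariance, under stronger
concentration assumptions. Other quantitative results for a common covariance
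are due to Chouard \cite{Cho}, Stark and D\"ornemann \cite{SD} and, at local
scales, Ma and Misiakiewicz \cite{MM}.

\subsubsection{An illustration}

\begin{example}[The term $\tau^2/n$ is attained]
Take $n=kN$, $p=k$ and $z=-1$. Let the columns be $\sqrt k$ times the standard
basis vectors, each repeated $N$ times. Then $M_{\op}^{(q)}=0$, $\rho\le2$,
$\tau=(k+1)/2$ and $G^z=I_p/2$. By symmetry all $\delta_i$ equal some
$d\in(0,1)$, and $\tilde G^z=gI_p$ with $g=1/(1+d)$ and $d=1/(1+g/N)$. Hence
$g-\frac12\asymp1-d\asymp1/N$, and
$\tr(\tilde G^z-G^z)\asymp k/N\asymp\tau^2/n$.
\end{example}

\section{Deterministic equivalents in a fixed sector}\label{sec:det}

From now on we absorb the normalization into
\[
 y_i:=x_i/\sqrt n,\qquad V_i:=\Sigma_i/n,\qquad \kappa:=\max_i|V_i|_{\hs}.
\]
Thus $\tr V_i\le\rho$, and \eqref{eq:size} reads $\sqrt p\,\kappa\lesssim1$.

\subsection{Sectorial resolvent calculus}

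Write $-z=|z|e^{2\ii\varphi}$ with $|\varphi|<\pi/2$. Put $c:=\cos\varphi$ and,
for a scalar or a matrix $T$, $\sect T:=\Re(e^{-\ii\varphi}T)$. On $K$ we have
$c\asymp|z|\asymp1$. Since $\cC$ is the sector between the arguments $0$ and
$2\varphi$,
\[
 \sect1=c,\qquad \sect{-z}=c|z|,\qquad c|w|\le\sect w\le|w|\quad(w\in\cC).
\]
Applied to $1+\bar t$, this gives
\begin{equation}\label{eq:recip}
 |1+t|\ge c(1+|t|),\qquad (1+t)^{-1}\in\cC\qquad(t\in\overline\cC).
\end{equation}
Call $T$ \emph{sectorial} if it is a finite sum $-zI_p+\sum_jd_jP_j$ with
$d_j\in\cC$ and real symmetric $P_j\succeq0$. The size of a matrix $C$ relative
to $T$ is
\[
 |C|_T:=\bigl|\sect T^{-1/2}C\sect T^{-1/2}\bigr|_{\op}.
\]

\begin{lemma}[Sectorial matrices]\label{lem:sector}
Let $T$ be as above and $Q:=\sect T$.
\begin{enumerate}
\item[(a)] $Q\succeq c\bigl(|z|I_p+\sum_j|d_j|P_j\bigr)$. The inverse
$R:=T^{-1}$ exists, with $R^\top=R$, $|Q^{1/2}RQ^{1/2}|_{\op}\le1$ and
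$|R|_{\op}\lesssim1$.
\item[(b)] $R^*QR=RQR^*=\sect{R^*}$, and $\tr(PR)\in\overline\cC$ for every
$P\succeq0$.
\item[(c)] $|A+\sum_j\theta_jd_jP_j|_T\lesssim|A|_{\op}+\max_j|\theta_j|$ for
complex $\theta_j$. In particular $|T|_T\lesssim1$.
\item[(d)] Let $R'$ and $R''$ be inverses of matrices obtained from $T$ by
adding any number of further terms $d_jP_j$. Then
$|Q^{1/2}R'Q^{1/2}|_{\op}\le1$ and $|R'CR''|_{\op}\lesssim|C|_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q=c|z|I_p+\sum_j\sect{d_j}P_j$ and
$e^{-\ii\varphi}Q^{-1/2}TQ^{-1/2}=I_p+\ii H$ with $H$ Hermitian. This gives (a).
For (b), multiply $2Q=e^{-\ii\varphi}T+e^{\ii\varphi}T^*$ by $R$ on one side and
$R^*$ on the other, and note that $u^*Ru=\overline{v^*Tv}\in\overline\cC$ for
$v=Ru$. Part (c) follows from (a) and
\[
 \sum_j|d_j|\,|u^*P_jv|\le\Bigl(\sum_j|d_j|\,u^*P_ju\Bigr)^{1/2}
 \Bigl(\sum_j|d_j|\,v^*P_jv\Bigr)^{1/2}.
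\]
Adding terms increases $\sect T$, so (a) gives the first bound in (d). The
second follows because $|Q^{-1}|_{\op}\lesssim1$.
\end{proof}

\subsection{The fixed point and its stability}

For $D\in\cC^n$, define $a_i(D)$ and the \emph{defect} $e_i(D)$ by
\[
 a_i(D):=\tr(V_iG_D)\in\overline\cC,\qquad e_i(D):=1-D_i\bigl(1+a_i(D)\bigr).
\]
By \eqref{eq:recip}, the continuous map $D\mapsto((1+a_i(D))^{-1})_i$ preserves
the compact convex set $\{D\in\cC^n:\max_i|D_i|\le1/c\}$. Brouwer's theorem
gives a point $\delta$ with zero defect, which we fix. Since
$|a_i(D)|\lesssim\rho$, every $D$ with zero defect satisfies
\begin{equation}\label{eq:range}
 D\in\cC^n,\qquad \rho^{-1}\lesssim|D_i|\lesssim1\quad(i\in[n]).
\end{equation}

\begin{proposition}[Transfer from the defect]\label{pro:stab}
Let $D$ satisfy \eqref{eq:range}, and write $e_i=e_i(D)$.
\begin{enumerate}
\item[(i)] $|G_D-G_\delta|_*\lesssim\sqrt\rho\,\sum_i|e_i|$.
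\item[(ii)] If $\rho\lesssim1$, then
$|G_D-G_\delta|_{\hs}\lesssim\min\{\sqrt p,n\kappa\}\max_i|e_i|$.
\item[(iii)] If $z<0$, then $|G_D-G_\delta|_*\lesssim\sum_i|e_i|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_i:=D_i-\delta_i$, $v_i:=a_i(\delta)-a_i(D)$ and
$k_{ij}:=|\tr(V_iG_DV_jG_\delta)|$. Transposition shows that $k_{ij}=k_{ji}$.
The resolvent identity and the definition of the defect give
\begin{equation}\label{eq:secant}
 G_\delta-G_D=\sum_ju_jG_DV_jG_\delta,\qquad
 |v_i|\le\sum_jk_{ij}|u_j|,\qquad u_i=D_i\delta_iv_i-\delta_ie_i.
\end{equation}
Introduce the weights $w_i:=(\sect{D_i}\sect{\delta_i})^{1/2}$ and
$b_i:=\bigl(\sect{\overline{a_i(D)}}\sect{\overline{a_i(\delta)}}\bigr)^{1/2}$.
Taking the trace of Lemma~\ref{lem:sector}(b) against $V_j$ gives
\[
 c|z|\,|G_DV_j^{1/2}|_{\hs}^2+\sum_i\sect{D_i}\,|V_i^{1/2}G_DV_j^{1/2}|_{\hs}^2
 =\sect{\overline{a_j(D)}},
\]
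and likewise for $\delta$. Cauchy--Schwarz between these two identities yields
\begin{equation}\label{eq:ward}
 c|z|\,|G_DV_jG_\delta|_*+\sum_iw_ik_{ij}\le b_j.
\end{equation}
Next, apply $\sect\cdot$ to $|D_i|^2(1+\overline{a_i(D)})=D_i(1-\bar e_i)$ and
to the same identity for $\delta$. We get
$|D_i|^2\sect{\overline{a_i(D)}}\le\sect{D_i}(1+|e_i|/c)$ and
$|\delta_i|^2\sect{\overline{a_i(\delta)}}\le\sect{\delta_i}(1-c|\delta_i|)$, so
\begin{equation}\label{eq:scalar}
 |D_i\delta_i|\,b_i\le w_i\sqrt{(1+|e_i|/c)(1-c|\delta_i|)}.
\end{equation}

(i) Multiply \eqref{eq:ward} by $|u_j|$ and sum over $j$. Then use
\eqref{eq:secant}, followed by \eqref{eq:scalar} and
$|D_i\delta_iv_i|\ge|u_i|-|\delta_ie_i|$:
\[
 c|z|\,|G_D-G_\delta|_*\le\sum_i\bigl(b_i|u_i|-w_i|v_i|\bigr)
 \le\sum_i\frac{w_i|e_i|}{|D_i\delta_i|}\Bigl(\frac{|u_i|}c+|\delta_i|\Bigr)
 \lesssim\sum_i|e_i|\frac{|D_i|+|\delta_i|}{|D_i\delta_i|^{1/2}}.
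\]
The last fraction is $\lesssim\sqrt\rho$ by \eqref{eq:range}.

(ii) Now $|D_i|\asymp|\delta_i|\asymp w_i\asymp1$. Let $h:=\max_i|u_i|/w_i$. By
\eqref{eq:secant} and \eqref{eq:ward},
$|u_i|\le|D_i\delta_i|b_ih+|\delta_ie_i|$. If $\max_i|e_i|$ is below a small
constant, the square root in \eqref{eq:scalar} is at most a constant less than
one, and hence $h\lesssim\max_i|e_i|$. Otherwise the same bound holds because
$h\lesssim1$. The first identity in \eqref{eq:secant} gives
$|G_D-G_\delta|_{\hs}\lesssim n\kappa h$. It also gives
$|G_D-G_\delta|_{\op}\lesssim h$, and so $|G_D-G_\delta|_{\hs}\lesssim\sqrt p\,h$.
Indeed, with $P:=I_p+\sum_iV_i$, the matrices $P^{1/2}G_DP^{1/2}$ and
$P^{1/2}G_\delta P^{1/2}$ are bounded by Lemma~\ref{lem:sector}(a), while
$|P^{-1/2}(\sum_iu_iV_i)P^{-1/2}|_{\op}\le\max_i|u_i|$.

(iii) Here $D$ and $\delta$ are positive. Let $L_i:=\min\{D_i,\delta_i\}$. For
$F\in\{D,\delta\}$ we have $G_L\succeq G_F$, hence $a_i(L)\ge a_i(F)$, and also
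$|F_ia_i(F)-(1-F_i)|\le|e_i|$. Taking for each $i$ the $F$ that attains the
minimum shows that $L_ia_i(L)\ge1-L_i-|e_i|$. For either $F$, we have
$F_ia_i(F)\le1-L_i+|e_i|$. Since $|z|\tr G_F=p-\sum_iF_ia_i(F)$, and likewise
for $L$,
\[
 |z|\,|G_L-G_F|_*=\sum_i\bigl(F_ia_i(F)-L_ia_i(L)\bigr)\le2\sum_i|e_i|.
\]
Add the bounds for $F=D$ and $F=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Existence was shown above. If $D$ also has zero defect, then $G_D=G_\delta$ by
Proposition~\ref{pro:stab}(i), and the equations give $D=\delta$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

In each route we build a vector $D$ from expected pivots, bound $\E G^z-G_D$ and
the defect of $D$, and apply Proposition~\ref{pro:stab}. Put
\[
 m_\nu^{(q)}:=\frac{M_\nu^{(q)}}n,\qquad
 \gamma_\nu^{(q)}:=\begin{cases}n\,m_\nu^{(q)},&1\le q<2,\\
 \sqrt n\,m_\nu^{(q)},&q\ge2.\end{cases}
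\]
The symbols $\E_i$ and $\Cov_i$ refer to integration over $y_i$ only. If $Y$
depends only on the other columns, then $y_i^\top Yy_i-\tr(V_iY)$ has
conditional $L^q$ norm at most $m_\nu^{(q)}|Y|_\nu$. An estimate that involves a
modulus is used only when that modulus is finite.

\subsection{Common estimates}

For $J\subset[n]$ let $S_J:=\sum_{j\in J}y_jy_j^\top$. In this subsection
\[
 G:=(B_0+S_J)^{-1},
\]
where $B_0$ is deterministic and sectorial. No constant depends on $B_0$ or $J$.
For $i\in J$, let $R_i:=(B_0+S_{J\setminus\{i\}})^{-1}$ and
$t_i:=y_i^\top R_iy_i\in\overline\cC$. The \emph{pivot} is
$\Delta_i:=(1+t_i)^{-1}$. By the Sherman--Morrison formula,
\begin{equation}\label{eq:SM}
 R_i-G=\Delta_iR_iy_iy_i^\top R_i,\qquad Gy_i=\Delta_iR_iy_i,\qquad
 y_i^\top Gy_i=\Delta_it_i=1-\Delta_i.
\end{equation}
By \eqref{eq:recip}, $\Delta_i\in\cC$ and $|\Delta_i|\lesssim1$. Jensen's
inequality gives $\sect{\E\Delta_i}\ge c/(1+\E|t_i|)\gtrsim1/\rho$. So any
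vector $D$ whose entries are averages of expected pivots satisfies
\eqref{eq:range}.

For integrable random variables $s\in\mathbb C$ and $t\in\overline\cC$,
\begin{equation}\label{eq:cov}
 \bigl|\Cov\bigl((1+t)^{-1},s\bigr)\bigr|\lesssim
 \min\bigl\{\|s-\E s\|_{L^1},\ \|t-\E t\|_{L^2}\|s-\E s\|_{L^2}\bigr\}.
\end{equation}
Indeed, the covariance is the mean of
$\bigl((1+t)^{-1}-(1+\E t)^{-1}\bigr)(s-\E s)$, and the first factor has modulus
$\lesssim\min\{1,|t-\E t|\}$.

\begin{proposition}[Fluctuations]\label{pro:fluct}
Let $q\ge1$. If $F=\tr(AG)$ with $|A|_{\op}\le1$, or
$F=\tr(S_IG)=\sum_{i\in I}(1-\Delta_i)$ with $I\subset J$, then
$\|F-\E F\|_{L^q}\lesssim\gamma_{\op}^{(q)}$. If \eqref{eq:size} holds and
$F=\tr(AG)$ with $|A|_{\hs}\le1$, then
$\|F-\E F\|_{L^q}\lesssim\gamma_{\hs}^{(q)}$.
\end{proposition}

\begin{proof}
Fix $j\in J$. Write the test matrix, $A$ or $S_I$, as $C+\theta y_jy_j^\top$,
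where $\theta\in\{0,1\}$ and $C$ does not involve $y_j$. By \eqref{eq:SM},
\[
 F=\tr(CR_j)+\frac s{1+t_j},\qquad s:=y_j^\top Yy_j,\quad Y:=\theta R_j-R_jCR_j.
\]
Let $F_j$ be the same expression with $s^\circ:=\tr(V_jY)$ and
$t^\circ:=\tr(V_jR_j)$ in place of $s$ and $t_j$. It does not involve $y_j$, and
\[
 F-F_j=\Delta_j(s-s^\circ)-\Delta_j\frac{s^\circ}{1+t^\circ}(t_j-t^\circ).
\]
In the operator case, put $T:=R_j^{-1}$. Lemma~\ref{lem:sector} gives
$|C|_T\lesssim1$, $|Y|_{\op}\lesssim1$ and
\[
 |\tr(V_jR_jCR_j)|\le|C|_T\,|V_j^{1/2}R_j\sect T^{1/2}|_{\hs}\,
 |\sect T^{1/2}R_jV_j^{1/2}|_{\hs}=|C|_T\sect{\overline{t^\circ}}.
\]
So $|s^\circ|\lesssim|t^\circ|\lesssim|1+t^\circ|$. In the Hilbert--Schmidt
case, $|Y|_{\hs}\lesssim1$ and
$|s^\circ|\,|R_j|_{\hs}\lesssim\kappa\sqrt p\lesssim1$. In both cases
$\|F-F_j\|_{L^q}\lesssim m_\nu^{(q)}$ for the relevant norm $\nu$.

When the columns are revealed in order, $F$ and $F-F_j$ have the same $j$th
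martingale increment. Its $L^q$ norm is therefore $\lesssim m_\nu^{(q)}$. Sum
the increments by the triangle inequality if $q<2$, and by \eqref{eq:burk} if
$q\ge2$.
\end{proof}

Now let $I\subset J$, and replace $y_iy_i^\top$ by $D_iV_i$ for $i\in I$, with
deterministic $D_i\in\cC$:
\[
 B:=B_0+S_{J\setminus I},\qquad G=(B+S_I)^{-1},\qquad
 G':=\Bigl(B+\sum_{i\in I}D_iV_i\Bigr)^{-1}.
\]

\begin{lemma}[Replacement identity]\label{lem:identity}
Let the matrix $C$ depend only on $(y_j)_{j\in J\setminus I}$. For $i\in I$, put
\begin{align*}
 s_i&:=y_i^\top G'CR_iy_i,& g_i&:=\tr(V_iG'CG),\\
 \alpha_i&:=\Delta_i(s_i-\E_is_i),& \beta_i&:=y_i^\top GV_iG'CGy_i.
\end{align*}
Then
\begin{equation}\label{eq:identity}
 \tr\bigl(C(G'-G)\bigr)=\sum_{i\in I}\bigl[\alpha_i+\beta_i+(\Delta_i-D_i)g_i\bigr].
\end{equation}
Moreover, $\E_i\alpha_i=\Cov_i(\Delta_i,s_i)$ and
\begin{equation}\label{eq:beta}
 \E_i|\beta_i|\lesssim\E_i|g_i-\E_is_i|\lesssim|V_i|_{\hs}\,|V_iG'CR_i|_{\hs}.
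\end{equation}
\end{lemma}

\begin{proof}
Since $G'-G=\sum_{i\in I}G(y_iy_i^\top-D_iV_i)G'$, the left side of
\eqref{eq:identity} equals $\sum_{i\in I}(\Delta_is_i-D_ig_i)$. By
\eqref{eq:SM},
\[
 \E_is_i-g_i=\tr\bigl(V_iG'C(R_i-G)\bigr)=\Delta_i\,y_i^\top R_iV_iG'CR_iy_i.
\]
Hence $\beta_i=\Delta_i(\E_is_i-g_i)$, which proves \eqref{eq:identity}. The
same formulas and Lemma~\ref{lem:uncentered} give \eqref{eq:beta}. The formula
for $\E_i\alpha_i$ is the definition of the covariance.
\end{proof}

\subsection{Hilbert--Schmidt-norm route}

Assume \eqref{eq:size}, so that $\kappa\lesssim1$ and
$\rho\le1+\sqrt p\,\kappa\lesssim1$. We replace all columns at once: $I=J=[n]$,
$B_0=-zI_p$ and $D_i:=\E\Delta_i$. Then $G=G^z$, $G'=G_D$ and $|D_i|\asymp1$.
Write $m_q=m_{\hs}^{(q)}$, $\gamma_q=\gamma_{\hs}^{(q)}$ and
\[
 \varepsilon_{\hs}:=\kappa+\min\{\gamma_1,\sqrt p\,\gamma_2^2\}
 =\frac{|\Sigma|_{\hs}^\infty}n
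 +\min\Bigl\{M_{\hs}^{(1)},\frac{\sqrt p\,(M_{\hs}^{(2)})^2}n\Bigr\}.
\]

\begin{lemma}[Commuting approximation]\label{lem:sigma}
$\sum_i|V_iG_D|_{\op}\lesssim\sigma$.
\end{lemma}

\begin{proof}
Take $T_1,\dots,T_n$ as in the definition of $\sigma$, with span of dimension
$r$. Put $P_i:=T_i/n$, $\eta:=\sum_i|V_i-P_i|_{\op}$ and
$R:=(\sum_iD_iP_i-zI_p)^{-1}$. From $G_D=R-R\sum_iD_i(V_i-P_i)G_D$ we get
\[
 \sum_i|V_iG_D|_{\op}\lesssim\eta+(1+\eta)\sum_i|P_iR|_{\op}.
\]
Let $P_i(1),\dots,P_i(p)$ be the eigenvalues of $P_i$ in a common eigenbasis,
and let $j_i$ maximize $f_i(j):=P_i(j)/(1+\sum_lP_l(j))$. Since $D_l\in\cC$ and
$|D_l|\asymp1$, we have $|P_iR|_{\op}\lesssim f_i(j_i)$. The nonnegative matrix
$(f_i(j_l))_{i,l\in[n]}$ has column sums at most one, so its eigenvalues lie in
the closed unit disc. Its $i$th row is a fixed linear image of $P_i$, so its
rank is at most $r$. Its trace $\sum_if_i(j_i)$ is therefore at most $r$. Take
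the infimum over the $T_i$.
\end{proof}

\begin{proposition}[Hilbert--Schmidt bias]\label{pro:hs}
$|\E G^z-\tilde G^z|_{\hs}\lesssim\sigma\varepsilon_{\hs}$.
\end{proposition}

\begin{proof}
Center $t_i$ first at $\tr(V_iR_i)$, and apply Proposition~\ref{pro:fluct} to
$R_i$. This gives
\begin{equation}\label{eq:tfluct}
 \|t_i-\E t_i\|_{L^q}\lesssim\sqrt p\,m_q+\kappa\gamma_q\lesssim\sqrt p\,\gamma_q.
\end{equation}
Use Lemma~\ref{lem:identity} with a deterministic $C$ such that
$|C|_{\hs}\le1$. The conditional form of \eqref{eq:cov}, and \eqref{eq:beta},
give
\[
 |\E\alpha_i|\lesssim\min\{m_1,\sqrt p\,m_2^2\}\le\varepsilon_{\hs}/n,\qquad
 \E|\beta_i|\lesssim\kappa|V_iG_D|_{\op}.
\]
By \eqref{eq:cov}, \eqref{eq:tfluct} and Proposition~\ref{pro:fluct} for the
test $V_iG_DC$,
\[
 |\E[(\Delta_i-D_i)g_i]|=|\Cov(\Delta_i,g_i)|
 \lesssim|V_iG_D|_{\op}\min\{\gamma_1,\sqrt p\,\gamma_2^2\}.
\]
Summing with Lemma~\ref{lem:sigma} and taking the supremum over $C$, we obtain
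$|\E G-G_D|_{\hs}\lesssim\sigma\varepsilon_{\hs}$. The same bound holds for
$\E R_i-G_D$, because $\E|\tr(C(R_i-G))|\lesssim\kappa$ by \eqref{eq:SM} and
Lemma~\ref{lem:uncentered}.

Since $1-D_i=\E[\Delta_it_i]$, the defect is
\[
 e_i(D)=\Cov(\Delta_i,t_i)+D_i\tr\bigl(V_i(\E R_i-G_D)\bigr).
\]
The factor $\Lambda:=\min\{\sqrt p,n\kappa\}$ satisfies
$\Lambda\sqrt p\lesssim n$ and $\Lambda\kappa\lesssim1$. By \eqref{eq:cov} and
\eqref{eq:tfluct},
\[
 \Lambda|e_i(D)|\lesssim
 \Lambda\min\{\sqrt p\,m_1+\kappa\gamma_1,\ p\,m_2^2+\kappa^2\gamma_2^2\}
 +\Lambda\kappa\,\sigma\varepsilon_{\hs}\lesssim\sigma\varepsilon_{\hs}.
\]
Proposition~\ref{pro:stab}(ii) now gives
$|G_D-\tilde G^z|_{\hs}\lesssim\sigma\varepsilon_{\hs}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
Propositions~\ref{pro:fluct} and~\ref{pro:hs} bound the error by a constant
times $|A|_{\hs}(\gamma_{\hs}^{(q)}+\sigma\varepsilon_{\hs})$. The two entries
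of the minimum in $\varepsilon_{\hs}$ give the two claims, since $\sigma\ge1$
and $M_{\hs}^{(1)}\le M_{\hs}^{(q)}$.
\end{proof}

\subsection{Operator-norm route}

We no longer assume \eqref{eq:size}. Put $m:=m_{\op}^{(1)}$ and
\[
 \gamma:=\min\{\gamma_{\op}^{(1)},\gamma_{\op}^{(2)}\},\qquad
 \mu:=\min\{m,(m_{\op}^{(2)})^2\},\qquad
 \varepsilon_{\op}:=\tau\gamma+n\mu+\frac{\tau^2}n.
\]
Since $m\le m_{\op}^{(2)}$ and $m\le2\max_i\tr V_i\le2\rho$,
\begin{equation}\label{eq:m}
 \sqrt n\,m\le\gamma,\qquad m^2\le2\rho\mu.
\end{equation}
Call a class \emph{heavy} if $|\Sigma^{(a)}|_{\op}>2\tau$. The inequality
$|\Sigma^{(a)}|_{\op}\le\tau+\tau\pi_a|\Sigma^{(a)}|_{\op}$ shows that a heavy
class has at least $n/(2\tau)$ elements. An index $i$ outside the heavy classes
is \emph{light}; it satisfies $|V_i|_{\op}\le2\tau/n$. A \emph{block} is either
a heavy class or a single light index. The blocks partition $[n]$.

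\subsubsection{One block}

\begin{proposition}[Cost of one replacement]\label{pro:block}
In Lemma~\ref{lem:identity}, let $I$ be a block of size $N$, and let
$D_i=d:=\frac1N\sum_{j\in I}\E\Delta_j$ for $i\in I$. If $|C|_B\lesssim1$ almost
surely, then
\[
 \bigl|\E\tr\bigl(C(G'-G)\bigr)\bigr|\lesssim\frac Nn\,\rho\,\varepsilon_{\op}.
\]
\end{proposition}

\begin{proof}
Let $V$ be the common value of $V_i$ on $I$. By Lemma~\ref{lem:sector}(d), the
matrices $G'CR_i$ and $G'CG$ have bounded operator norm. Hence
$|g_i|+|\E_is_i|\lesssim\rho$, and $|\E\alpha_i|\lesssim\mu$ by \eqref{eq:cov}.
It remains to bound the last two terms of \eqref{eq:identity}.

\smallskip
\emph{Heavy class.} The number $g_i$ does not depend on $i\in I$, and
$\sum_{i\in I}(\Delta_i-d)$ is centered. By Proposition~\ref{pro:fluct},
\[
 \E\Bigl|\sum_{i\in I}(\Delta_i-d)g_i\Bigr|\lesssim\rho\gamma.
\]
Next, let $Q:=\sect B$. Write $\hat M:=Q^{-1/2}MQ^{-1/2}$ for
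$M\in\{B,C,V,S_I\}$, and $\hat M:=Q^{1/2}MQ^{1/2}$ for $M\in\{G,G'\}$. The
matrices $\hat B$, $\hat C$, $\hat G$ and $\hat G'$ are bounded, by
Lemma~\ref{lem:sector} and the hypothesis. We have
\[
 \sum_{i\in I}\beta_i=\tr(VG'CGS_IG)=\tr(ZY),\qquad
 Z:=\hat V\hat G',\quad Y:=\hat C\hat G\hat S_I\hat G.
\]
The matrix $Y$ has rank at most $N$, and it is bounded because
$\hat S_I\hat G=I_p-\hat B\hat G$. In the same way, $NdZ=I_p-\hat B\hat G'$ and
$|d|\gtrsim1/\rho$ give $s_1(Z)\lesssim\rho/N$. For $j\ge2$ we use
$s_j(Z)\lesssim s_j(V)$. By \eqref{eq:vN}, Lemma~\ref{lem:spread} and
\eqref{eq:m},
\[
 \Bigl|\sum_{i\in I}\beta_i\Bigr|\lesssim\frac\rho N+\sum_{j=2}^Ns_j(V)
 \lesssim\frac\rho N+\sqrt N\,m\le\frac\rho N+\gamma.
\]
The total is $\lesssim N\mu+\rho\gamma+\rho/N$. This is
$\lesssim\frac Nn\rho\,\varepsilon_{\op}$, because $1\le2\tau N/n$.

\smallskip
\emph{Light index $i$.} Here $d=\E\Delta_i$. By \eqref{eq:beta},
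Lemma~\ref{lem:spread} and \eqref{eq:m},
\[
 \E|\beta_i|+\E|g_i-\E_is_i|\lesssim|V|_{\hs}^2\lesssim|V|_{\op}^2+m^2
 \lesssim\frac{\tau^2}{n^2}+\rho\mu.
\]
We may therefore replace $g_i$ by $\E_is_i$, which does not involve $y_i$. This
leaves
\[
 |\E[(\Delta_i-d)\,\E_is_i]|\lesssim\rho\,\E|\E_i\Delta_i-d|.
\]
Applying $\E_i$ to $\Delta_i(1+t_i)=1$ gives
\[
 \E_i\Delta_i=\frac{1-\Cov_i(\Delta_i,t_i)}{1+\tr(VR_i)}.
\]
By \eqref{eq:cov} and Proposition~\ref{pro:fluct}, this variable is within
$O(\mu+|V|_{\op}\gamma)$, in $L^1$, of the constant $(1+\E\tr(VR_i))^{-1}$. It
is then within twice that distance of its mean $d$. The total is
$\lesssim\rho(\mu+\tau\gamma/n+\tau^2/n^2)=\rho\,\varepsilon_{\op}/n$.
\end{proof}

\subsubsection{All blocks}

List the blocks as $I_1,\dots,I_L$ in any order, and write $S_\ell:=S_{I_\ell}$.
Start from $G^{(0)}:=G^z$. Given $G^{(\ell-1)}$, let $D_i$, for $i\in I_\ell$,
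be the average over $I_\ell$ of the expected pivots of $G^{(\ell-1)}$. Then set
\[
 U_\ell:=\sum_{i\in I_\ell}D_iV_i,\qquad
 B_\ell:=-zI_p+\sum_{j<\ell}U_j+\sum_{j>\ell}S_j,\qquad
 G^{(\ell)}:=(B_\ell+U_\ell)^{-1}.
\]
Thus $G^{(\ell-1)}=(B_\ell+S_\ell)^{-1}$ and $G^{(L)}=G_D$. The vector $D$ is
deterministic and satisfies \eqref{eq:range}.

\begin{proposition}[Bias and defect]\label{pro:op}
$|\E G^z-G_D|_*+\sum_i|e_i(D)|\lesssim\rho\,\varepsilon_{\op}$.
\end{proposition}

\begin{proof}
Put $H_\ell:=G^{(\ell)}-G^{(\ell-1)}$. Both $(B_\ell+S_\ell)G^{(\ell-1)}$ and
$(B_\ell+U_\ell)G^{(\ell)}$ equal $I_p$, so
$S_\ell G^{(\ell-1)}=B_\ell H_\ell+U_\ell G^{(\ell)}$. By \eqref{eq:SM} and the
choice of $D$,
\[
 \sum_{i\in I_\ell}e_i(D)=\E\tr(S_\ell G^{(\ell-1)})-\tr(U_\ell G^{(L)})
 =\E\tr(B_\ell H_\ell)-\sum_{j>\ell}\E\tr(U_\ell H_j).
\]
The defect is constant on each block. Choose $\theta_\ell$ of modulus one with
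$\theta_\ell e_i(D)=|e_i(D)|$ for $i\in I_\ell$. For $|A|_{\op}\le1$, we obtain
\[
 \tr\bigl(A(G_D-\E G^z)\bigr)+\sum_i|e_i(D)|=\sum_{\ell=1}^L\E\tr(C_\ell H_\ell),
 \qquad C_\ell:=A+\theta_\ell B_\ell-\sum_{j<\ell}\theta_jU_j.
\]
The test $C_\ell$ depends only on the columns of later blocks. Each $U_j$ with
$j<\ell$ occurs in $B_\ell$, so $|C_\ell|_{B_\ell}\lesssim1$ by
Lemma~\ref{lem:sector}(c). By Proposition~\ref{pro:block}, the right side has
modulus $\lesssim\rho\,\varepsilon_{\op}\sum_\ell|I_\ell|/n=\rho\,\varepsilon_{\op}$.
Finally, choose $A$ so that the first trace equals $|G_D-\E G^z|_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Propositions~\ref{pro:fluct}, \ref{pro:op} and~\ref{pro:stab}(i) give
\[
 \bigl\|\tr(A(G^z-\tilde G^z))\bigr\|_{L^q}
 \lesssim|A|_{\op}\bigl(\gamma_{\op}^{(q)}+\rho^{3/2}\varepsilon_{\op}\bigr).
\]
For $z<0$, Proposition~\ref{pro:stab}(iii) gives $\rho$ in place of
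$\rho^{3/2}$. By definition,
\[
 \varepsilon_{\op}\le(\tau+1)M_{\op}^{(1)}+\frac{\tau^2}n
 \qquad\text{and}\qquad
 \varepsilon_{\op}\le\frac{\tau M_{\op}^{(2)}}{\sqrt n}
 +\frac{\tau^2+(M_{\op}^{(2)})^2}n.
\]
Both claims follow, since $\rho,\tau\ge1$ and $M_{\op}^{(q)}$ is nondecreasing
in $q$.
\end{proof}

\appendix
\section{Auxiliary results}

We use three classical inequalities. For complex martingale increments
$\xi_1,\dots,\xi_n$ and $q\ge2$, Burkholder's inequality \cite{Bur}, followed by
Minkowski's, gives
\begin{equation}\label{eq:burk}
 \Bigl\|\sum_j\xi_j\Bigr\|_{L^q}\le C_q\Bigl(\sum_j\|\xi_j\|_{L^q}^2\Bigr)^{1/2}.
\end{equation}
For independent uniform signs $\epsilon_j$ and complex numbers $b_j$,
Khintchine's inequality states that
\begin{equation}\label{eq:khin}
 \E\Bigl|\sum_j\epsilon_jb_j\Bigr|\ge3^{-1/2}\Bigl(\sum_j|b_j|^2\Bigr)^{1/2}.
\end{equation}
For square matrices, von Neumann's trace inequality \cite{HJ} states that
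\begin{equation}\label{eq:vN}
 |\tr(ZY)|\le\sum_js_j(Z)s_j(Y).
\end{equation}

In the two lemmas below, $y$ is one of the vectors $y_i$, and $V=\E[yy^\top]$.

\begin{lemma}[Uncentered forms]\label{lem:uncentered}
For deterministic $Y$, $\ \E|y^\top Yy|\le|V|_{\hs}|Y|_{\hs}$.
\end{lemma}

\begin{proof}
A singular value decomposition $Y=\sum_js_j(Y)u_jv_j^*$ gives
$\E|y^\top Yy|\le\frac12\sum_js_j(Y)(u_j^*Vu_j+v_j^*Vv_j)$. Apply
Cauchy--Schwarz, noting that the diagonal of $V$ in any orthonormal basis has
Euclidean norm at most $|V|_{\hs}$.
\end{proof}

\begin{lemma}[Spectral spread from first moments]\label{lem:spread}
$\bigl(\sum_{j\ge2}s_j(V)^2\bigr)^{1/2}\le\sqrt6\,m_{\op}^{(1)}$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_p$ be real orthonormal eigenvectors of $V$, with eigenvalues
$\lambda_j=s_j(V)$. For $1\le j\le p/2$, put
\[
 v_j:=\frac{u_{2j-1}+\ii u_{2j}}{\sqrt2},\qquad
 \xi_j:=(v_j^\top y)^2-v_j^\top Vv_j.
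\]
We have $\E|v_j^\top y|^2=(\lambda_{2j-1}+\lambda_{2j})/2$ and
$v_j^\top Vv_j=(\lambda_{2j-1}-\lambda_{2j})/2$. Hence
$\E|\xi_j|\ge\lambda_{2j}$. The $v_j$ are orthonormal, so for any signs
$\epsilon_j$ the matrix $\sum_j\epsilon_jv_jv_j^\top$ has operator norm at most
one. Its centered quadratic form is $\sum_j\epsilon_j\xi_j$. Average over the
signs, and use \eqref{eq:khin} and Jensen's inequality:
\[
 \sqrt3\,m_{\op}^{(1)}\ge\E\Bigl(\sum_j|\xi_j|^2\Bigr)^{1/2}
 \ge\Bigl(\sum_j\lambda_{2j}^2\Bigr)^{1/2}
 \ge\Bigl(\frac12\sum_{j\ge2}\lambda_j^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
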